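\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\sa{{\sf A}}
\def\se{{\sf eu}}
\def\kz{{\tt KZ}}
\def\reg{_{\operatorname{reg}}}
\def\tor{_{\operatorname{tor}}}
\def\an{^{\operatorname{an}}}
\def\iso{\buildrel \sim\over\to}
\def\Vbar{\bar V}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CG{{\mathcal G}}
\def\CH{{\mathcal H}}
\def\CL{{\mathcal L}}
\def\CO{{\mathcal O}}
\def\CR{{\mathcal R}}
\def\BC{{\mathbf C}}
\def\BZ{{\mathbf Z}}
\def\BD{{\mathbf D}}
\def\tX{{\tilde X}}
\def\mMod{\operatorname{\!-mod}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
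\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The double centralizer property in higher degrees]
{On the double centralizer property for rational Cherednik algebras in higher degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the double centralizer theorem of Ginzburg, Guay, Opdam and Rouquier
to higher cohomological degrees, for all complex reflection groups and all
parameters. For projective objects $P,Q$ of category $\CO$, we prove that the
local system $\Hom(\kz P,\kz Q)$ has no higher intersection cohomology, locally
or globally, and that the images of the projectives form a maximal class with
this property. The functor $\kz$ preserves extensions into projectives exactly
up to degree $2r-2$, where $r$ is the least rank of a non-semisimple parabolic
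Hecke algebra. We then show that any Hecke module which first fails to be
projective in rank $d$ has a self-extension of degree $2d$. Consequently, no
cover of finite global dimension is more faithful on projectives than $\CO$,
provided that $r\ge2$ or that the cover deforms with the parameters. These
results also hold block by block.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Fix a finite complex reflection group $W\subset\GL(V)$ and a parameter for its
rational Cherednik algebra. Ginzburg, Guay, Opdam and Rouquier \cite{GGOR}
showed that the Knizhnik--Zamolodchikov functor $\kz$ presents the module
category of the Hecke algebra $\CH$ as a quotient of category $\CO$. Their
double centralizer theorem says that the map
\begin{equation}\label{compare}
\kz^i:\Ext^i_\CO(M,N)\to\Ext^i_\CH(\kz M,\kz N)
\end{equation}
is bijective when $i=0$ and $N$ is projective. They assumed $\dim\CH=|W|$.
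Losev \cite{Lo2} showed how to avoid this assumption, which has since become
a theorem \cite{Et3}.

We answer three questions left open by the double centralizer theorem: in which
degrees (\ref{compare}) is bijective, what form of the theorem holds in all
degrees, and (outside one case) whether another category could do better
than $\CO$.

\smallskip
Given an $\CH$-module $X$, let $\rho(X)$ be the least rank of a parabolic
subgroup over whose Hecke algebra $X$ is not projective. Let $r$ be the least
rank of a parabolic subgroup whose Hecke algebra is not semisimple. After some
preparation in \S\ref{secO}, we prove in \S\ref{secrange} that, for $N$
projective, (\ref{compare}) is bijective for all $M$ and
$$i\le 2\rho(\kz N)-2,$$
and that this fails in the next degree (Theorem \ref{range}). The bound valid
for all projectives is $2r-2$, and the bound valid for all standard objects is
$r-2$. We also obtain the statement conjectured in \cite[Remark 5.10]{GGOR}.

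For general $W$, the case $i=0$ with $N$ standard and $r\ge2$ is
\cite[Proposition 5.9]{GGOR}, and Rouquier \cite{Rou} reached $i=1$ after
deforming the parameters. Sharp ranges were known for Schur and $q$-Schur
algebras, through the work of Kleshchev--Nakano \cite{KlNa}, Hemmer--Nakano
\cite{HeNa}, Fang--Koenig \cite{FaKo} and Fang--Miyachi \cite{FaMi}; see
\cite{Cr} for other ground rings. For symmetric groups our uniform bounds
agree with the known ones.

\smallskip
The central result is in \S\ref{secIC}. Regard $\CH$-modules as local systems on
the complement of the discriminant in $V/W$. For projectives $P,Q\in\CO$, we
show that the intersection complex of $\Hom_\BC(\kz P,\kz Q)$ is a single sheaf
(Theorem \ref{IC}). In particular,
$$\Ext^i_\CO(P,Q)\simeq IH^i\bigl(V/W,\Hom_\BC(\kz P,\kz Q)\bigr)
\qquad\text{for all } i.$$
No further $\CH$-module can be added to the images of the projectives without
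destroying the property of being a single sheaf (Theorem \ref{maximal}).

\smallskip
In \S\ref{secself} we deduce a Thom isomorphism for Hecke algebras. It gives,
for \emph{every} non-projective $\CH$-module $X$,
$$\Ext^{2\rho(X)}_\CH(X,X)\ne0,$$
and the same in degree $2\rho(X)-1$ if $X$ lifts to a generically semisimple
deformation (Theorem \ref{self}). So the limit $2r-2$ is imposed by $\CH$
itself. If $r\ge2$, no cover of finite global dimension exceeds it, whether or
not it is a highest weight cover (Theorem \ref{optimal}). In the language of
Chen, Fang, Kerner, Koenig and Yamagata \cite{CFKKY}, a block with invariant
$r\ge2$ has rigidity dimension $2r$, attained by category $\CO$. For $r=1$ we
prove optimality among covers that deform, but for arbitrary covers we only
show that they gain at most one degree.

Section \ref{secself} uses the canonical symmetrizing form of a Hecke algebra.
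Its existence is classical for Coxeter groups. The proof for all $W$ was
completed, with computer assistance, by Chavli, Chlouveraki, Pfeiffer and
Psaromiligkos \cite{CCPP}. The earlier sections do not depend on it.

\section{Category $\CO$}\label{secO}

\subsection{Basic definitions}\label{basic}
We work over $\BC$, with the conventions of \cite{GGOR}. Put $n=\dim V$. Let
$\sa=\BC[V]\otimes\BC W\otimes S(V)$ be the rational Cherednik algebra with
parameters $k_{H,j}\in\BC$. It is noetherian, of global dimension at most $2n$.
It is graded with $V^*$ in degree $1$ and $V$ in degree $-1$, and the Euler
element satisfies $[\se,a]=\deg(a)a$.

The objects of $\CO$ are the finitely generated $\sa$-modules on which $V$ acts
locally nilpotently. Finite generation can be replaced here by the condition
that the module is a sum of finite-dimensional generalized eigenspaces of $\se$.
On the degree $i$ part of the standard module $\Delta(E)=\BC[V]\otimes E$, for
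$E$ irreducible, $\se$ acts by a scalar $i-c_E$. An object is \emph{torsion} if
its support as a $\BC[V]$-module is not $V$. These objects form a Serre
subcategory $\CO\tor$.

Let $V\reg$ be the complement of the reflecting hyperplanes. The Hecke algebra
$\CH$ is the quotient of the group algebra of $B_W=\pi_1(V\reg/W)$ by relations
$\prod_j(T-u_{H,j})=0$, where $T$ is a generator of the monodromy around $H$ and
the $u_{H,j}\in\BC^\times$ depend exponentially on the $k_{H,j}$ \cite{BMR}. It
has dimension $|W|$. Modules over Hecke algebras are always finitely generated.

We write $\add M$ for the class of direct summands of finite sums of copies of
$M$. We use the following results of \cite{GGOR}.

\begin{itemize}
\item[(O1)] $\CO$ is a highest weight category, so it has finite global
dimension and its projectives are $\Delta$-filtered. An object is
$\Delta$-filtered if and only if it is free over $\BC[V]$
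(Theorem 2.19, Proposition 2.21).
\item[(O2)] The functor $\kz=\Hom_\CO(P_\kz,-)$ induces an equivalence
$\CO/\CO\tor\iso\CH\mMod$ and a bijection of blocks, and $\kz P_\kz=\CH$. The map
$\kz^0$ is bijective if $N$ is projective (Theorems 5.14--5.16, Corollary 5.18).
\item[(O3)] The objects that are both projective and injective are those of
$\add P_\kz$. The projective cover, or the injective hull, of a simple object
$L$ is in $\add P_\kz$ if and only if $L$ is not torsion (Proposition 5.21).
In particular $\CH$ is self-injective.
\end{itemize}

\subsection{Extensions of $\sa$-modules}
The first lemma is due to Etingof \cite{Et1}.

\begin{lemma}\label{full}
For $M,N\in\CO$ and all $i$, we have $\Ext^i_\CO(M,N)\iso\Ext^i_\sa(M,N)$.
In particular $\CO$ has global dimension at most $2n$.
\end{lemma}

\begin{proof}
If $M$ is standard and $N$ costandard, both sides vanish for $i>0$
\cite[\S2.3.2]{GGOR}. Each of these two families generates $D^b(\CO)$.
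\end{proof}

The next one is a form of the usual homotopy argument with the Euler field.

\begin{lemma}\label{euler}
Let $G$ be an $\sa$-module on which $\se-\lambda$ is bijective for all
$\lambda\in\BC$. Then $\Ext^i_\sa(M,G)=0$ for all $M\in\CO$ and all $i$.
\end{lemma}

\begin{proof}
By (O1) we may take $M=\Delta(E)$. Its Koszul resolution has terms
$F_i=\sa\otimes_{\BC W}(\Lambda^iV\otimes E)$, graded with $\Lambda^iV\otimes E$
in degree $-i$. The map $v\mapsto(\se-\deg v+c_E)v$ is an $\sa$-linear
endomorphism of $F_\bullet$ inducing zero on $\Delta(E)$, so it is homotopic to
zero. On $\Hom_\sa(F_i,G)=\Hom_W(\Lambda^iV\otimes E,G)$ it acts by composition
with $\se+i+c_E$, hence bijectively. Thus $\Hom_\sa(F_\bullet,G)$ is acyclic.
\end{proof}

\subsection{Local cohomology}\label{loccoh}
Let $f_1,\dots,f_n$ be homogeneous generators of $\BC[V]^W$. Their adjoint
actions on $\sa$ are locally nilpotent. So we can invert them and form the
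\v Cech complex
$$C=\Bigl(\sa\to\bigoplus_i\sa[f_i^{-1}]\to\cdots\to\sa[(f_1\cdots f_n)^{-1}]\Bigr).$$
It is a complex of $\sa$-bimodules in degrees $0,\dots,n$, flat on either side.
If an $\sa$-module $N$ is free over $\BC[V]$, then $C\otimes_\sa N$ has
cohomology only in degree $n$, where it is the local cohomology $H^n_0(N)$ at
the origin. The same holds for right modules.

\begin{prop}\label{key}
Let $Q$ be projective in $\CO$. If $M$ is $\Delta$-filtered, then
$\Ext^i_\sa(M,H^n_0(Q))=0$ for $i\ne n$. For arbitrary $M\in\CO$, this group
vanishes for $i<n$.
\end{prop}

\begin{proof}
The second assertion follows from the first by taking a projective resolution,
and for the first we may take $M=\Delta(E)$. By \cite[Lemma 4.1]{GGOR} we have
$R\Hom_\sa(M,\sa)=M^\flat[-n]$, where $M^\flat=E^\flat\otimes\BC[V]$ is a
standard right module. Put $K=H^n_0(M^\flat)$. Since $M$ is a perfect
$\sa$-module,
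$$R\Hom_\sa(M,H^n_0(Q))\simeq M^\flat\otimes^L_\sa C\otimes^L_\sa Q
\simeq K\otimes^L_\sa Q\,[-n].$$
So the group in question is $\Tor^\sa_{n-i}(K,Q)$, whose dual is
$\Ext^{n-i}_\sa(Q,K^*)$.

The module $K$ is graded, with finite-dimensional components that vanish in
large degrees. There is a scalar $\mu$ such that $\se$ acts by $\mu-j$ in degree
$j$. Hence the graded dual $K^\vee\subset K^*$ lies in $\CO$, and
$\se-\lambda$ is bijective on $K^*/K^\vee$ for all $\lambda$. Lemmas \ref{full}
and \ref{euler} give $\Ext^{n-i}_\sa(Q,K^*)=\Ext^{n-i}_\CO(Q,K^\vee)$, which is
zero for $i\ne n$.
\end{proof}

\begin{cor}\label{findim}
Let $L\in\CO$ be finite-dimensional. Then $\Ext^i_\CO(L,N)=0$ for $i<n$ if $N$
is $\Delta$-filtered, and for $i<2n$ if $N$ is projective.
\end{cor}

\begin{proof}
If $f$ is a non-empty product of the $f_i$, then $L[f^{-1}]=0$, so
$R\Hom_\sa(L,N[f^{-1}])=0$. The \v Cech complex therefore gives
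$\Ext^i_\sa(L,N)\simeq\Ext^{i-n}_\sa(L,H^n_0(N))$.
\end{proof}

This corollary is closely related to the perversity of Ringel duality
established by Losev \cite{Lo3}.

\subsection{Parabolic subgroups}\label{parabolic}
Splitting off $V^W$ changes neither $\CO$ nor $\CH$, and from now on we assume
$V^W=0$. A parabolic subgroup $W'$ is the stabilizer of a point of $V$. Write
$V=V^{W'}\oplus V'$ as $W'$-modules; the \emph{rank} of $W'$ is $\dim V'$. We
denote by $\CO'$, $\CH'$ and $P'_\kz$ the objects attached to $(W',V')$ and the
restricted parameters. There is a morphism $\CH'\to\CH$, well defined up to
conjugation \cite{BMR}.

Bezrukavnikov and Etingof \cite{BeEt} defined exact functors $\Res:\CO\to\CO'$
and $\Ind:\CO'\to\CO$ with the following properties.

\begin{itemize}
\item[(R1)] They are biadjoint \cite{Sh,Lo1}. Hence they preserve projectives
and injectives, and the adjunctions extend to $\Ext$ groups.
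\item[(R2)] $\Res$ preserves $\Delta$-filtered objects, and $\kz(\Res M)$ is
naturally the restriction of $\kz M$ to $\CH'$
\cite[Proposition 1.9, Theorem 2.1]{Sh}.
\item[(R3)] The support of $M\in\CO$ is a union of subspaces of the form
$V^{W'}$. We have $\Res M\ne0$ if and only if $V^{W'}\subset\Supp M$. If
$V^{W'}$ is an irreducible component of $\Supp M$, then $\Res M$ is
finite-dimensional \cite[\S3]{BeEt}.
\item[(R4)] Under $[\Delta(E)]\mapsto[E]$, they induce restriction and induction
of characters on Grothendieck groups \cite[Proposition 3.14]{BeEt}.
\end{itemize}

By (R1) and (O3), $\Res P_\kz$ is in $\add P'_\kz$. It follows that projective
$\CH$-modules are projective over $\CH'$ and, by adjunction, that $\Ind$
preserves torsion objects.

\begin{lemma}\label{projinj}
A $\Delta$-filtered object $N$ is in $\add P_\kz$ if and only if $\kz N$ is
projective.
\end{lemma}

\begin{proof}
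Suppose $\kz N\simeq\kz I$ with $I\in\add P_\kz$. By (O2), the isomorphism comes
from a map $N\to I$ with torsion kernel and cokernel. The kernel is zero because
$N$ is free over $\BC[V]$. The cokernel is zero because $I$ has no torsion
simple quotient. The converse is clear.
\end{proof}

\section{The $\kz$-functor and higher extensions}\label{secrange}

\subsection{Depth}
\begin{defi}
For $N\in\CO$, let $\delta(N)$ be the least $i$ such that $\Ext^i_\CO(L,N)\ne0$
for some $L\in\CO\tor$. For an $\CH$-module $X$, let $\rho(X)$ be the least rank
of a parabolic subgroup $W'$ such that $X$ is not projective over $\CH'$.
The minimum of the empty set is $\infty$.
\end{defi}

Note that $\rho(X)\ge1$, and that $\rho(X)\le n$ unless $X$ is projective. Since
$\Ind$ preserves torsion objects, we have
\begin{equation}\label{resdepth}
\delta(\Res N)\ge\delta(N).
\end{equation}
The following argument is standard in the theory of dominant dimension,
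cf.\ \cite{FaKo}.

\begin{lemma}\label{depth}
Assume $\delta=\delta(N)\ge1$. Then the map $\kz^i$ of (\ref{compare}) is
bijective for all $M$ if $i\le\delta-2$. If $\delta<\infty$, then
$\kz^{\delta-1}$ is injective for all $M$, and is not surjective for some
projective $M$.
\end{lemma}

\begin{proof}
Let $I^\bullet$ be a minimal injective resolution of $N$. By (O3),
$I^j\in\add P_\kz$ for $j<\delta$. If $\delta=\infty$, this finite resolution
splits, so $N\in\add P_\kz$ and the claim follows from (O2).

Otherwise we have an exact sequence
$0\to N\to I^0\to\cdots\to I^{\delta-1}\to J\to0$ in which $J$ has a torsion
simple submodule $L$. In degrees less than $\delta$, the groups
$\Ext^i_\CO(M,N)$ are computed by
$$\Hom(M,I^0)\to\cdots\to\Hom(M,I^{\delta-1})\to\Hom(M,J).$$
The same is true over $\CH$ after applying $\kz$, as the $\kz I^j$ are
injective. By (O2), $\kz$ is bijective on every term except possibly the last.
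This gives the bijectivity and injectivity statements. Finally, let $M$ be the
projective cover of $L$. A lift of $M\to L\subset J$ to $I^{\delta-1}$ is not a
cocycle, but becomes one over $\CH$. Its class is not in the image of
$\kz^{\delta-1}$.
\end{proof}

\begin{lemma}\label{localglobal}
The number $\delta(N)$ is the least $i$ such that $\Ext^i_{\CO'}(L',\Res N)\ne0$
for some parabolic subgroup $W'\ne1$ and some finite-dimensional $L'\in\CO'$.
\end{lemma}

\begin{proof}
Call this least value $m$. Then $\delta(N)\le m$ by (\ref{resdepth}). We show by
induction on $i<m$ that $\Ext^i_\CO(L,N)=0$ for all torsion $L$. We may take $L$
simple. Let $V^{W'}$ be a component of its support. Then $W'\ne1$, and $\Res L$
is non-zero and finite-dimensional. So the counit $\Ind\Res L\to L$ is
surjective, and its kernel $L_1$ is torsion. In the exact sequence
$$\Ext^{i-1}_\CO(L_1,N)\to\Ext^i_\CO(L,N)\to\Ext^i_{\CO'}(\Res L,\Res N),$$
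both outer terms vanish.
\end{proof}

\subsection{The exact range}
\begin{thm}[{\bf Higher double centralizer property}]\label{range}
Let $N$ be $\Delta$-filtered, and put $d=\rho(\kz N)$. Then
$d\le\delta(N)\le2d$.

If $N$ is projective, then $\delta(N)=2d$. In that case $\kz^i$ is bijective for
all $M\in\CO$ and $i\le2d-2$. If $d<\infty$, then $\kz^{2d-1}$ is injective for
all $M$, and is not surjective for some projective $M$.
\end{thm}

\begin{proof}
Let $W'\ne1$, and let $L'\in\CO'$ be finite-dimensional. If $W'$ has rank less
than $d$, then $\Res N\in\add P'_\kz$ by (R2) and Lemma \ref{projinj}, so
$\Ext^i_{\CO'}(L',\Res N)=0$ for all $i$. If the rank is at least $d$, then
Corollary \ref{findim} gives the vanishing for $i<d$, and for $i<2d$ when $N$ is
projective. The lower bounds follow from Lemma \ref{localglobal}.

Suppose $d<\infty$, and choose $W'$ of rank $d$ with $\Res N\notin\add P'_\kz$.
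The minimal injective resolution of $\Res N$ has length at most $2d$, by Lemma
\ref{full}. Its terms are not all projective, since it would then split. So one
of them has a torsion simple submodule, and $\delta(N)\le\delta(\Res N)\le2d$.
The remaining assertions are Lemma \ref{depth}.
\end{proof}

The case $d\ge2$, $i=0$ gives the statement conjectured in
\cite[Remark 5.10]{GGOR}.

\begin{cor}
Let $N$ be $\Delta$-filtered, with $\kz N$ projective over all parabolic Hecke
algebras of rank one. Then $\Hom_\CO(M,N)\iso\Hom_\CH(\kz M,\kz N)$ for all
$M\in\CO$.\qed
\end{cor}

\subsection{Blocks}\label{blocks}
Let $B$ be a product of blocks of $\CH$ that is not semisimple. Let $\CO_B$ be
the corresponding summand of $\CO$, and $P_B$ a progenerator of $\CO_B$. Put
$$r(B)=\min\{\rho(X)\mid X\in B\mMod\}.$$

\begin{lemma}\label{generator}
If every $B$-module has a finite resolution by modules in $\add X$, for some
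$B$-module $X$, then $\rho(X)=r(B)$. In particular $\rho(\kz P_B)=r(B)$.
\end{lemma}

\begin{proof}
If $X$ is projective over $\CH'$, then every $B$-module has finite projective
dimension over the self-injective algebra $\CH'$, so is projective over it.
\end{proof}

\begin{prop}\label{rvalue}
{\sf(i)} The number $r(B)$ is the least codimension of the support of a non-zero
torsion object of $\CO_B$.

{\sf(ii)} The number $r(\CH)$ is the least rank of a parabolic subgroup $W'$
such that $\CH'$ is not semisimple.
\end{prop}

\begin{proof}
(i) Write $r=r(B)$. Let $L\in\CO_B$ be simple and torsion, and let $V^{W'}$ be a
component of its support. Then $\Res P_B$ has the non-zero torsion quotient
$\Res L$, so it is not in $\add P'_\kz$. By Lemma \ref{projinj}, $W'$ has rank at
least $r$.

Conversely, $\delta(P_B)=2r$. So there are $W'\ne1$ and a finite-dimensional
$L'\in\CO'$ with $\Ext^{2r}_{\CO'}(L',\Res P_B)\ne0$. The rank of $W'$ is at most
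$r$, by Corollary \ref{findim}. The component $M$ of $\Ind L'$ in $\CO_B$ is
non-zero and torsion. As $\Hom(L',\Res M)\ne0$, its support contains $V^{W'}$.

(ii) One inequality is clear. Suppose $\CH'$ is not semisimple. Then it has
infinite global dimension, so $\CO'$ has a torsion object $L'\ne0$. By (R4) and
Mackey's formula for characters, $[\Res\Ind L']$ is the sum of $[L']$ and of
classes of objects. Thus $\Res\Ind L'\ne0$, and the support of the torsion
object $\Ind L'$ contains $V^{W'}$. Now apply (i).
\end{proof}

Following \cite{Rou}, we call $\kz$ \emph{$m$-faithful} on $\CO_B$ if $\kz^i$ is
bijective for $i\le m$ and all $\Delta$-filtered $M,N\in\CO_B$. The
\emph{dominant dimension} of $\CO_B$ is the number of initial projective terms
in the minimal injective resolution of $P_B$, that is, $\delta(P_B)$.

\begin{cor}\label{domdim}
The category $\CO_B$ has dominant dimension $2r(B)$. For $m\ge0$, the functor
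$\kz$ is $m$-faithful on $\CO_B$ if and only if $m\le r(B)-2$.
\end{cor}

\begin{proof}
By Theorem \ref{range} and Lemma \ref{depth}, it remains to find a
$\Delta$-filtered $N\in\CO_B$ with $\delta(N)\le r(B)$. Let $T$ be the sum of
the indecomposable tilting objects. By \cite[Corollary 4.14]{GGOR}, the
codimension of $\Supp L$ is the least $i$ with $\Ext^i_\CO(T,L)\ne0$. The duality
of \cite[Proposition 4.7]{GGOR} preserves tilting objects and graded dimensions,
hence dimensions of supports. So this codimension is also the least $i$ with
$\Ext^i_\CO(L,T)\ne0$. By Proposition \ref{rvalue}, we can take for $N$ the
component of $T$ in $\CO_B$.
\end{proof}

\begin{rem}
Let $W$ be a Weyl group, with a single Hecke parameter $q$ of order $e>1$. By
\cite{GyUn}, $r(\CH)$ is the least rank of a parabolic subgroup having a degree
divisible by $e$. It is $e-1$ for a symmetric group on at least $e$ letters. It
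is $8$ for $E_8$ and $e\in\{15,20,24,30\}$, where $\kz$ thus preserves
extensions into projectives up to degree $14$.
\end{rem}

\section{Intersection cohomology via Dunkl operators}\label{secIC}

\subsection{Sheaves on $V/W$}\label{sheaves}
We use the analytic topology, and refer to \cite{KaSc} for constructible sheaves
and Verdier duality $\BD$. Let $p:V\to\Vbar=V/W$ be the quotient map and
$j:V\reg/W\to\Vbar$ the inclusion. The space $\Vbar$ is stratified by the
conjugacy class of the stabilizer. The stratum $\Sigma$ attached to $W'$ is
smooth and connected, and its codimension is the rank of $W'$.

A point $x\in\Sigma$ has small neighbourhoods
$$\Omega\simeq(\text{ball in }V^{W'})\times(\text{ball in }V')/W'.$$
The fundamental group of the regular part of $\Omega$ is $B_{W'}$; this is how
$\CH'\to\CH$ is defined. Let $\CL$ be a local system on $V\reg/W$. The
\emph{underived} direct image $j_*\CL$ is constructible, and on $\Omega$ it is
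pulled back from $V'/W'$. It is constant along the orbits of the positive real
dilations, so it has no higher cohomology on $\Vbar$. Likewise it has none on
$\Omega$.

For $\CH$-modules $X,Y$, regarded as local systems, we put
$$\CE(X,Y)=j_*\Hom_\BC(X,Y).$$
Its stalk at $x\in\Sigma$ is $\Hom_{\CH'}(X,Y)$, and its space of global
sections is $\Hom_\CH(X,Y)$.

\begin{defi}
A constructible sheaf $\CF$ on $\Vbar$ is \emph{Cohen--Macaulay} if
$H^i_{\{x\}}(\CF)=0$ for all $x\in\Vbar$ and all $i\ne2n$.
\end{defi}

The vanishing for $i>2n$ is automatic, for reasons of dimension. We normalize
the intersection complex $\IC(\CL)$ so that it starts with $j_*\CL$ in degree $0$.

\begin{lemma}\label{verdier}
The sheaf $j_*\CL$ is Cohen--Macaulay if and only if $\IC(\CL)=j_*\CL$ and
$\IC(\CL^*)=j_*\CL^*$. In that case, for a stratum $\iota:\Sigma\to\Vbar$ of
codimension $d$, there is an isomorphism, natural in $\CL$,
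$$\iota^!j_*\CL\simeq(\iota^*j_*\CL^*)^*[-2d].$$
\end{lemma}

\begin{proof}
Put $\CF=j_*\CL$. It is Cohen--Macaulay if and only if $\BD\CF=\CG[2n]$ for a
sheaf $\CG$. Since $\BD\IC(\CL)=\IC(\CL^*)[2n]$, the stated condition is
sufficient. Conversely, if $\BD\CF=\CG[2n]$, then
$$\iota^!\CG=(\iota^*\CF)^*[-2d]\quad\text{and}\quad
\iota^!\CF=(\iota^*\CG)^*[-2d].$$
On a stratum of codimension $d\ge1$, both sheaves therefore have $\iota^*$ in
degree $0<d$ and $\iota^!$ in degree $2d>d$. These are the conditions that
characterize intersection complexes. Hence $\CF=\IC(\CL)$ and
$\CG=\IC(\CL^*)=j_*\CL^*$.
\end{proof}

\subsection{Holomorphic solutions}
Let $\CR$ be the sheaf of holomorphic functions on $V$. For an $\sa$-module $N$,
put $N\an=p_*(\CR\otimes_{\BC[V]}N)$. Then $\sa\an$ is the sheaf of algebras
generated by holomorphic functions, $W$ and the Dunkl operators, cf.\
\cite{Et2}. It is flat as a right $\sa$-module, and $N\an=\sa\an\otimes_\sa N$.

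We need the classical convergence of formal solutions at a regular singularity.
Let $\hat\CR_b$ be the completion of the stalk at $b\in V$, and $\theta$ the
Euler vector field centred at $b$.

\begin{lemma}\label{converge}
For any $m\times m$ matrix $U$ over $\CR_b$, the operator $\theta+U$ is
bijective on $(\hat\CR_b/\CR_b)^m$.
\end{lemma}

\begin{proof}
In homogeneous components, $(\theta+U)f=g$ reads
$$(l+U_0)f_l=g_l-\sum_{s\ge1}U_sf_{l-s}.$$
For large $l$, the matrix $l+U_0$ has an inverse of norm at most $2/l$. So any
formal series $g$ is in the image, up to a polynomial. If $g$ converges, the
supremum norms on a small ball satisfy
$\|f_l\|\le(c/l)(1+\max_{s<l}\|f_s\|)$ for a constant $c$ and large $l$. They are
therefore bounded, and $f$ converges on any smaller ball.
\end{proof}

\begin{prop}\label{stalks}
Let $b\in V$ have stabilizer $W'$, and put $x=p(b)$. For $\Delta$-filtered $M$
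and $N$, we have $\Ext^i_\sa(M,N\an_x)\simeq\Ext^i_{\CO'}(\Res M,\Res N)$.
\end{prop}

\begin{proof}
Let $\sa'$ be the Cherednik algebra of $(W',V)$, with the origin moved to $b$,
and let $\se'$ be its Euler element. Let $e\in\sa\an_x$ be the function equal to
$1$ near $b$ and to $0$ near the other points of $Wb$. Its $W$-conjugates sum to
$1$, so $\sa\an_x$ is Morita equivalent to $e\sa\an_xe$. We have
$e\sa\an_xe=\CR_b\otimes_{\BC[V]}\sa'$: if $T_\xi$ is a Dunkl operator for $W$,
then $eT_\xi e$ differs from the Dunkl operator for $W'$ by a function
holomorphic at $b$. This is the convergent form of \cite[Theorem 3.2]{BeEt}.

The module $N_b=eN\an_x$ is free of finite rank over $\CR_b$. Let $\hat N_b$ be
its completion and $N'\subset\hat N_b$ the space of $\se'$-finite vectors. By the
construction of $\Res$ \cite[\S\S2--3]{BeEt}, $N'$ is the object
$\BC[V^{W'}]\otimes\Res N$ of category $\CO$ for $\sa'$, and $\hat N_b$ is the
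completion of $N'$. Thus $\hat N_b$ is the product of the generalized eigenspaces
of $\se'$, and each $\se'-\lambda$ is bijective on $\hat N_b/N'$.

In a basis of $N_b$, the operator $\se'-\lambda$ has the form $\theta+U$. So it
is also bijective on $\hat N_b/N_b$, by Lemma \ref{converge}. It follows that
$N'\subset N_b$ and that $\se'-\lambda$ is bijective on $N_b/N'$. Moreover
$\CR_b\otimes_{\BC[V]}N'\to N_b$ is an isomorphism, since it becomes one after
completion. All of this applies to $M$ as well.

Flatness and the Morita equivalence give the first two isomorphisms below, and
Lemma \ref{euler} gives the third:
$$\Ext^i_\sa(M,N\an_x)\simeq\Ext^i_{e\sa\an_xe}(M_b,N_b)
\simeq\Ext^i_{\sa'}(M',N_b)\simeq\Ext^i_{\sa'}(M',N').$$
We conclude by Lemma \ref{full}.
\end{proof}

\begin{lemma}\label{costalk}
Let $N$ be $\Delta$-filtered and $n\ge1$. Then $H^i_{\{0\}}(N\an)=0$ for
$i\ne n$, and for all $M\in\CO$ and all $i$ we have
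$$\Ext^i_\sa(M,H^n_0(N))\iso\Ext^i_\sa(M,H^n_{\{0\}}(N\an)).$$
\end{lemma}

\begin{proof}
Recall that $H^i_{\{0\}}(V,\CR)$ vanishes for $i\ne n$. For $i=n$ it is the space
of series $\sum a_\alpha z^{-\alpha}$, over $\alpha\in\BZ_{>0}^n$, with
$|a_\alpha|^{1/|\alpha|}\to0$. The algebraic local cohomology is the subspace of
finite sums. As $N$ is free over $\BC[V]$, we get the vanishing and an injection
$H^n_0(N)\to H^n_{\{0\}}(N\an)$. This injection is $\sa$-linear, since both sides
can be computed with the $W$-stable Stein open sets $\{f_i\ne0\}$ of
\S\ref{loccoh}.

For $N=\Delta(E)$, the element $\se$ acts on $z^{-\alpha}\otimes E$ by
$-|\alpha|-c_E$. So each $\se-\lambda$ is bijective on the cokernel. The
cokernel is an exact functor of the $\Delta$-filtered object $N$, so this holds
in general, and Lemma \ref{euler} applies.
\end{proof}

\subsection{Main results}
\begin{thm}[{\bf Double centralizer property for intersection cohomology}]\label{IC}
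Let $P$ and $Q$ be projective in $\CO$. Then $\CE(\kz P,\kz Q)$ is
Cohen--Macaulay. Hence it is the intersection complex of
$\CL=\Hom_\BC(\kz P,\kz Q)$, and
$$IH^0(\Vbar,\CL)=\Hom_\CO(P,Q),\qquad IH^i(\Vbar,\CL)=0\ \text{ for } i>0.$$
\end{thm}

\begin{proof}
Choose a finite resolution $F_\bullet$ of $P$ by finitely generated projective
$\sa$-modules. As $\Res P$ is projective for every $W'$, Proposition
\ref{stalks} shows that the complex of sheaves $\Hom_\sa(F_\bullet,Q\an)$ is a
resolution of the sheaf $\CF=\Hom_\sa(P,Q\an)$.

Over $V\reg/W$, the sections of $\CF$ are the equivariant horizontal maps between
the bundles with connection defined by $P$ and $Q$. So $j^*\CF=\CL$. The map
$\CF\to j_*\CL$ is injective, because $Q$ is free over $\BC[V]$. At a point with
stabilizer $W'$, the two stalks are isomorphic to $\Hom_{\CO'}(\Res P,\Res Q)$
and $\Hom_{\CH'}(\kz P,\kz Q)$. These have the same finite dimension, by (R2) and
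(O2). Hence $\CF=j_*\CL$.

We may assume $n\ge1$. Each term of the resolution is a summand of a finite sum
of copies of $Q\an$. Lemma \ref{costalk} therefore gives
$$H^{n+i}_{\{0\}}(\CF)\simeq\Ext^i_\sa(P,H^n_{\{0\}}(Q\an))
\simeq\Ext^i_\sa(P,H^n_0(Q)).$$
By Proposition \ref{key}, this is zero unless $i=n$, which is the required
condition at the origin.

Near a point $x$ whose stabilizer $W'$ has rank $d$, the sheaf $\CF$ is pulled
back from the sheaf $\CF'=\CE(\kz\Res P,\kz\Res Q)$ on $V'/W'$. Thus
$H^i_{\{x\}}(\CF)\simeq H^{i-2(n-d)}_{\{0\}}(\CF')$. By the result at the origin
for $W'$, this vanishes for $i\ne2n$. The other assertions follow from Lemma
\ref{verdier}, \S\ref{sheaves} and (O2).
\end{proof}

There is a converse. It is modelled on the Auslander--Buchsbaum formula, as used
for non-commutative crepant resolutions \cite{VdB}.

\begin{thm}\label{maximal}
Let $P$ be a progenerator of $\CO$. Let $X$ be an $\CH$-module, and $N$ its image
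under the right adjoint of $\kz$. Then
$$H^{2n-i}_{\{0\}}(\CE(\kz P,X))\simeq\Ext^i_\CO(N,P)^*\qquad\text{for all } i.$$
In particular, $X$ is the image of a projective object of $\CO$ if and only if
$\CE(\kz P,X)$ is Cohen--Macaulay.
\end{thm}

\begin{proof}
Since $\kz$ is a quotient functor, $\kz N=X$ and $\delta(N)\ge2$. Let
$Q_\bullet\to N$ be a finite projective resolution. By (\ref{resdepth}) and Lemma
\ref{depth}, the stalk of $\CE(\kz P,\kz Q_\bullet)\to\CE(\kz P,X)$ at a point
with stabilizer $W'$ is
$$\Hom_{\CO'}(\Res P,\Res Q_\bullet)\to\Hom_{\CO'}(\Res P,\Res N).$$
This is a resolution, since $\Res P$ is projective. By Theorem \ref{IC} and Lemma
\ref{verdier}, the local cohomology of $\CE(\kz P,\kz Q_s)$ at the origin is
concentrated in degree $2n$, where it is naturally $\Hom_\CO(Q_s,P)^*$. The
formula follows. If $\CE(\kz P,X)$ is Cohen--Macaulay, then $\Ext^i_\CO(N,P)=0$
for $i>0$. As $N$ has finite projective dimension, it is then projective.
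\end{proof}

\section{Self-extensions and optimal covers}\label{secself}

\subsection{Deformations and traces}\label{traces}
For irreducible $W$, the generic Hecke algebra is free of rank $|W|$ over its
ring of parameters. It has a unique symmetrizing form $\tau$ that specializes to
the coefficient of $1$ on $\BZ W$ and satisfies
$$\tau(\beta^{-1})^\vee=\tau(\beta\boldsymbol\pi)/\tau(\boldsymbol\pi)
\qquad\text{for }\beta\in B_W.$$
Here $\vee$ inverts the parameters $u_{H,j}$, and $\boldsymbol\pi$ is the class
of the loop $t\mapsto e^{2\pi it}x_0$. Uniqueness is in \cite[\S2.1]{BMM}; for
freeness and existence, see \cite{CCPP} and the references there. For reducible
groups we take the tensor product of these forms.

A linear isomorphism between reflection groups induces an isomorphism of braid
groups, defined up to conjugation. This isomorphism respects the generators of
the monodromy, the element $\boldsymbol\pi$ and the pure braid groups. By
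uniqueness, it respects $\tau$.

Put $R=\BC[[h]]$. By a \emph{deformation} of $\CH$ we mean a Hecke algebra
$\CH_R$ over $R$ whose parameters reduce to the $u_{H,j}$, and such that
$\CH_R[h^{-1}]$ is semisimple. For example, one can replace each $k_{H,j}$ by
$(1+h)k_{H,j}$. Indeed, the discriminant of the regular trace form is an entire
function of the $k_{H,j}$ that does not vanish at $0$. An $\CH$-module $X$
\emph{lifts} if $X\simeq X_R/hX_R$ for an $R$-free module $X_R$ over some
deformation. By the usual obstruction theory, cf.\ \cite{ADS}, $X$ lifts whenever
$\Ext^2_\CH(X,X)=0$.

\subsection{A Thom isomorphism}
Fix a deformation and an integer $m\ge1$. Put $\Lambda=R/h^m$ and
$\CH_\Lambda=\CH_R/h^m$. For $\CH_\Lambda$-modules we write
$\CE(X,Y)=j_*\Hom_\Lambda(X,Y)$, viewed as a sheaf of $\BC$-vector spaces.

A $\Lambda$-free $\CH'_\Lambda$-module is projective as soon as its reduction
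modulo $h$ is projective over $\CH'$. In particular, projective
$\CH_\Lambda$-modules are projective over every $\CH'_\Lambda$.

\begin{prop}\label{thom}
Let $F$ and $Y$ be $\CH_\Lambda$-modules with $F$ projective, and let
$\iota:\Sigma\to\Vbar$ be a stratum of codimension $d$. There is an isomorphism,
natural in $F$ and $Y$,
$$\iota^!\CE(F,Y)\simeq\iota^*\CE(F,Y)[-2d].$$
\end{prop}

\begin{proof}
We first show that $\CE(F,Y)$ is Cohen--Macaulay. The functor $\CE(F,-)$ is
exact, as one sees on stalks. Filtering $Y$ by powers of $h$, we reduce to
$\Lambda=\BC$. Embed $Y$ in a projective module $I$. Then $\CE(F,I)$ is
Cohen--Macaulay by Theorem \ref{IC}, since $F$ and $I$ come from $\add P_\kz$.
Hence, for $i<2n$, the group $H^i_{\{x\}}(\CE(F,Y))$ is a quotient of
$H^{i-1}_{\{x\}}(\CE(F,I/Y))$. By induction on $i$, it vanishes for all $Y$.

We return to general $\Lambda$. Let $\ell:\Lambda\to\BC$ be the coefficient of
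$h^{m-1}$. The trace over $\Lambda$, followed by $\ell$, identifies the dual of
the local system $\Hom_\Lambda(F,Y)$ with $\Hom_\Lambda(Y,F)$. So Lemma
\ref{verdier} gives $\iota^!\CE(F,Y)\simeq(\iota^*\CE(Y,F))^*[-2d]$. It remains
to find a natural perfect pairing between the local systems $\iota^*\CE(F,Y)$ and
$\iota^*\CE(Y,F)$ on $\Sigma$.

Let $W'$ be a parabolic subgroup defining $\Sigma$, with canonical form $\tau'$.
Then $t=\ell\circ\tau'$ is a symmetrizing form on the $\BC$-algebra
$\CH'_\Lambda$. It defines a trace $t_F:\varphi\otimes v\mapsto t(\varphi(v))$ on
$$\End_{\CH'_\Lambda}(F)=\Hom_{\CH'_\Lambda}(F,\CH'_\Lambda)\otimes_{\CH'_\Lambda}F.$$
The pairing
$$\Hom_{\CH'_\Lambda}(F,Y)\times\Hom_{\CH'_\Lambda}(Y,F)\to\BC,
\qquad(f,g)\mapsto t_F(g\circ f),$$
is natural. It is perfect, as one checks when $F$ is replaced by $\CH'_\Lambda$.

Each point $b$ with stabilizer $W'$ thus gives a perfect pairing of the stalks at
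$p(b)$, and this pairing is locally constant in $b$. Another such point with the
same image is $wb$, with $w\in N_W(W')$. Replacing $b$ by $wb$ twists the
$\CH'_\Lambda$-module structures by the automorphism induced by the linear map
$w$ of $V'$, up to an inner automorphism. By \S\ref{traces} and the
$W$-invariance of the parameters, this automorphism preserves $t$. So it does not
change $t_F$, and the pairing descends to $\Sigma$.
\end{proof}

The construction is local. On a neighbourhood $\Omega$ of a point of $\Sigma$, as
in \S\ref{sheaves}, it applies to any $\CH'_\Lambda$-module $Y$ and is natural for
$\CH'_\Lambda$-linear maps.

\subsection{Self-extensions}
We now use the cycle class of a stratum. It plays the role that Chern classes of
a faithful representation play in Venkov's work on group cohomology \cite{Ve}.

\begin{prop}\label{class}
Let $\tX$ be a $\Lambda$-free $\CH_\Lambda$-module such that $X=\tX/h\tX$ is not
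projective, and put $d=\rho(X)$. Then the reduction map
$$\Ext^{2d}_{\CH_\Lambda}(\tX,\tX)\to
\Ext^{2d}_{\CH_\Lambda}(\tX,X)=\Ext^{2d}_\CH(X,X)$$
is not zero.
\end{prop}

\begin{proof}
Choose $W'$ of rank $d$ such that $X$ is not projective over $\CH'$. Let
$\iota:\Sigma\to\Vbar$ be its stratum, and $Z$ the closure of $\Sigma$. Let
$F_\bullet\to\tX$ be a projective resolution. Consider the complex of sheaves
$\CE_Y=\CE(F_\bullet,Y)$, which lies in non-negative degrees. By \S\ref{sheaves},
its hypercohomology on $\Vbar$ is $\Ext^\bullet_{\CH_\Lambda}(\tX,Y)$.

\smallskip
\emph{Construction of a class.} By Proposition \ref{thom}, $\iota^!\CE_Y$ has no
cohomology below degree $2d$, and its cohomology sheaf in degree $2d$ is
$$\ker\bigl(\iota^*\CE(F_0,Y)\to\iota^*\CE(F_1,Y)\bigr)=\iota^*\CE(\tX,Y).$$
The closed set $Z-\Sigma$ is a union of strata of codimension at least $d+1$. The
same proposition gives $H^i_{Z-\Sigma}(\Vbar,\CE_Y)=0$ for $i\le2d+1$. Therefore
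$$H^{2d}_Z(\Vbar,\CE_Y)\iso H^{2d}(\Sigma,\iota^!\CE_Y)
=\Gamma(\Sigma,\iota^*\CE(\tX,Y)).$$
For $Y=\tX$, the identity is a section of the last sheaf. Forgetting supports, we
obtain from it a class $\eta\in\Ext^{2d}_{\CH_\Lambda}(\tX,\tX)$.

\smallskip
\emph{Non-vanishing.} Let $\Omega$ be a small neighbourhood of a point of
$\Sigma$, and let $Y$ be any $\CH'_\Lambda$-module. The long exact sequence for
the closed subset $\Sigma\cap\Omega$ of $\Omega$ contains
$$\Hom_{\CH'_\Lambda}(\tX,Y)\xrightarrow{\ \gamma\ }
\Ext^{2d}_{\CH'_\Lambda}(\tX,Y)\longrightarrow H^{2d}(\Omega-\Sigma,\CE_Y).$$
The map $\gamma$ is natural in $Y$, and it sends the identity of $\tX$ to the
restriction $\eta'$ of $\eta$. Hence $\gamma(f)=f\circ\eta'$.

The points of $\Omega-\Sigma$ have stabilizers of rank less than $d$, and $\tX$ is
projective over the corresponding Hecke algebras. So on $\Omega-\Sigma$ the
complex $\CE_Y$ is quasi-isomorphic to the sheaf $\CE(\tX,Y)$. Now
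$\Omega-\Sigma$ is the product of a ball, an interval and $S^{2d-1}/W'$, and this
sheaf is pulled back from the last factor. That factor is a compact polyhedron of
dimension $2d-1$. Thus $H^{2d}(\Omega-\Sigma,\CE_Y)=0$, and $\gamma$ is
surjective.

Suppose $\eta$ reduces to zero. If $Y$ is an $\CH'$-module, every map $\tX\to Y$
factors through $X$, so $\gamma=0$. Then
$\Ext^{2d}_{\CH'}(X,Y)=\Ext^{2d}_{\CH'_\Lambda}(\tX,Y)=0$ for all such $Y$. So $X$
has finite projective dimension over the self-injective algebra $\CH'$, and is
projective over it. This contradicts the choice of $W'$.
\end{proof}

\begin{thm}[{\bf Self-extensions}]\label{self}
Let $X$ be a non-projective $\CH$-module, and put $d=\rho(X)$. Then
$\Ext^{2d}_\CH(X,X)\ne0$. If $X$ lifts, then also $\Ext^{2d-1}_\CH(X,X)\ne0$.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{class} with $m=1$. Let $X_R$ be a lift,
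$F_\bullet$ a resolution of $X_R$ by finitely generated projectives, and
$K=\Hom_{\CH_R}(F_\bullet,X_R)$. This is a complex of free $R$-modules of finite
rank, and $K/h^m$ computes the self-extensions of $X_R/h^m$. Since
$\CH_R[h^{-1}]$ is semisimple, $H^i(K)$ has finite length for $i>0$.

Choose $m$ such that $h^{m-1}H^{2d+1}(K)=0$. By Proposition \ref{class}, some
$\eta\in H^{2d}(K/h^m)$ has a non-zero image $\bar\eta\in H^{2d}(K/h)$. The
connecting maps to $H^{2d+1}(K)$ satisfy
$\partial\bar\eta=h^{m-1}\partial\eta=0$. So $\bar\eta$ comes from $H^{2d}(K)$,
which is therefore a non-zero module of finite length. The kernel of $h$ on it is
non-zero, and is a quotient of $H^{2d-1}(K/h)=\Ext^{2d-1}_\CH(X,X)$.
\end{proof}

As $\rho(X)\le n$, we get a test for projectivity, similar to the one of Avramov
and Buchweitz \cite{AvBu} for complete intersections.

\begin{cor}
An $\CH$-module $X$ is projective if and only if $\Ext^{2i}_\CH(X,X)=0$ for
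$1\le i\le n$.\qed
\end{cor}

\subsection{Optimality of category $\CO$}
Let $B$ be as in \S\ref{blocks}, and put $r=r(B)$. By Theorem \ref{range}, the
functor $\kz:\CO_B\to B\mMod$ preserves $\Ext^i$ between projectives for
$i\le2r-2$. We compare it with arbitrary algebras of finite global dimension.

\begin{thm}[{\bf Optimality}]\label{optimal}
Let $\Gamma$ be a finite-dimensional $\BC$-algebra of finite global dimension,
and let $\Phi:\Gamma\mMod\to B\mMod$ be an exact, essentially surjective functor.
Suppose that $\Phi$ induces bijections on $\Ext^i$ between projective modules for
$1\le i\le m$. Then $m\le2r-1$. If $r\ge2$, or if $\Phi(\Gamma)$ lifts, then
$m\le2r-2$.
\end{thm}

\begin{proof}
Put $X=\Phi(\Gamma)$, so that $\Ext^i_B(X,X)=0$ for $1\le i\le m$. Every
$B$-module has a finite resolution by modules in $\add X$. Hence $\rho(X)=r$, by
Lemma \ref{generator}. Theorem \ref{self} gives $m\le2r-1$, and $m\le2r-2$ if $X$
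lifts. If $r\ge2$ and $m=2r-1$, then $\Ext^2_B(X,X)=0$. So $X$ lifts, which is a
contradiction.
\end{proof}

The \emph{rigidity dimension} of $B$ \cite{CFKKY} is the supremum of the dominant
dimensions of the algebras $\End_B(X)$ of finite global dimension, for $X$ a
generator-cogenerator. By M\"uller's theorem, see \cite[\S2.1]{CFKKY}, the
dominant dimension of $\End_B(X)$ is $m+2$, where $m$ is maximal such that
$\Ext^i_B(X,X)=0$ for $1\le i\le m$.

\begin{cor}
If $r\ge2$, then $B$ has rigidity dimension $2r$, and the supremum is attained by
$X=\kz P_B$. If $r=1$, then the rigidity dimension is $2$ or $3$.
\end{cor}

\begin{proof}
The module $\kz P_B$ is a generator-cogenerator with endomorphism ring
$\End_\CO(P_B)$. So the lower bound is Corollary \ref{domdim}. For the upper
bound, let $X$ be a generator-cogenerator such that
$\Gamma=\End_B(X)^{\operatorname{opp}}$ has finite global dimension. The functor
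$X\otimes_\Gamma-$ is exact and essentially surjective, and sends $\Gamma$ to $X$.
Theorem \ref{optimal} applies to it.
\end{proof}

\begin{rem}
Category $\CO$, its projectives and the functor $\kz$ deform with the parameters
\cite[Corollary 2.7, Theorem 5.13]{GGOR}, \cite{Rou}. So $\kz Q$ lifts for every
projective $Q$. Two things follow. First, the failure in degree $2d-1$ in Theorem
\ref{range} already occurs for $M=N$. Second, $\CO_B$ belongs to the class of
covers that deform, and it is optimal in that class for every $r$. We do not know
whether a block with $r=1$ can have rigidity dimension $3$. The module $X$
realizing this value could not lift.
\end{rem}

\end{document}
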